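\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Geometric RSK and Toda lattices of finite and affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Connell showed that geometric RSK with linear input yields solutions of the open Toda lattice with opposite sign. We extend this to all root systems of finite or affine type. In finite type we prove a converse, and show that the construction gives exactly the solutions which exist for all positive time. In affine type we prove that the geometric Pitman transforms of a linear path of positive level converge, along arbitrary long reduced words, to an entire solution of the affine Toda equations, after an explicit time shift and modulo translations. The simplest case is the McCoy--Tracy--Wu solution of Painlev\'e III. In indefinite type the corresponding statement is false.
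\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The continuous-time geometric RSK mapping is built from the path transformations
\be\label{pitman}
P_i\eta(t)=\eta(t)+\Big(\log\int_0^t e^{-(\alpha_i,\eta(s))}ds\Big)\alpha_i^\vee ,
\ee
one for each simple root, composed along a reduced word for the longest element $w_0$ of the Weyl group~\cite{bbo}. With Brownian input, the output is a diffusion governed by the quantum Toda Hamiltonian. This is due to O'Connell~\cite{oc12} for $GL(r)$ and to Chhaibi~\cite{ch} for the other finite types. O'Connell~\cite[Theorems 8.4 and 8.5]{oc13} found the classical counterpart for $GL(r)$: the linear input $\eta(t)=t\la$ produces a solution of the Toda lattice with opposite sign,
\be\label{toda}
\ddot x=-\sum_i e^{-(\alpha_i,x)}\alpha_i^\vee .
\ee
This holds for the singular path $P_{w_0}\eta$, and also when $\eta$ is inserted into a triangle which is a critical point of Givental's potential. The question of extending the picture to other integrable systems is raised in~\cite{oc13}, and rank-one Calogero--Moser systems are treated in~\cite{oc14}.

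Both \eqref{pitman} and \eqref{toda} make sense for any symmetrisable generalised Cartan matrix. We find that the relation between them is
\begin{center}
{\em exact in finite type, valid in a scaling limit in affine type,\\ and false in indefinite type.}
\end{center}

In finite type (Theorem~\ref{finite}), the output solves \eqref{toda} if \emph{and only if} the initial triangle is critical, and \emph{every} solution of \eqref{toda} on $[0,\infty)$ is obtained in this way. The proof rests on an action identity which holds for all inputs and all initial triangles.

The affine case, which includes the periodic lattice, is our main result (Theorem~\ref{affine}). There is now no longest element. Let $\la$ have positive level, normalised to be that of $\rho$, and let $\nu(w)=(\rho,\rho-w\rho)/(\rho,\delta)$, in the notation of the next section. We prove that for $\eta(t)=t\la$
$$\frac{d}{dt}P_w\eta\big(t+\log\nu(w)\big)\longrightarrow \dot x(t)\qquad\text{as } l(w)\to\infty .$$
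Here $x$ is the essentially unique solution of \eqref{toda} on all of $\R$ whose asymptotic velocity is the dominant element of the Weyl orbit of $\la$. The theorem covers twisted types and points on the walls of the alcove, and it places no condition on the way $w$ tends to infinity. Proposition~\ref{sharp} shows that positivity of the level is necessary, and that in indefinite type the conclusion fails already for $\la=\rho$.

A good part of the finite type picture is close to earlier work. Rietsch~\cite{r08} identified the complex critical points of the potential with Lax matrices in all finite types, and the equivalence of (a) and (c) in Theorem~\ref{finite} is essentially her result. The positive critical point is studied in~\cite{r06,lr,ch}, the gradient flow for $\la=0$ is due to Givental~\cite{g}, and singular solutions in all finite types appear in~\cite{mi}. Completeness of real Toda flows was related to total positivity by Gekhtman and Shapiro~\cite{gs}. What we add in finite type is the action identity, the converse, and the identification of the range of the construction.

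The entire solutions in affine type are the global radial solutions of the tt*-Toda equations, known from~\cite{mtw} in type $A_1^{(1)}$ and from~\cite{gil,mo} in type $A_r^{(1)}$. To our knowledge they have not been connected with RSK before. The closest results we know are those of Bougerol and Defosseux~\cite{bd}, who iterate the \emph{tropical} Pitman transforms of type $A_1^{(1)}$ on a Brownian path, and of~\cite{blmp}, where Painlev\'e III arises as a limit of a different sequence of B\"acklund transformations. Written in terms of tau functions, $P_i$ is the Wronskian reproduction step of Mukhin and Varchenko~\cite{mv}. Our proof is an instance of the relative entropy method~\cite{da}. We do not treat Brownian input in affine type, and we do not identify the translation of $P_w\eta$ that is lost in passing to velocities.

Section~\ref{s-pre} collects what we need about root systems and total positivity. Section~\ref{s-rsk} concerns the differential equations satisfied by the Pitman transforms, and Section~\ref{s-toda} the global solutions of \eqref{toda}. The main results are stated and proved in Sections~\ref{s-fin} and~\ref{s-aff}.

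\section{Preliminaries}\label{s-pre}

Our reference for root systems is~\cite{kac}. Let $A=(a_{ij})_{i,j\in I}$ be a symmetrisable generalised Cartan matrix. We realise it in a real vector space $\fa$ with a non-degenerate symmetric bilinear form, by linearly independent vectors $\alpha_i$ with
$$c_i=2/(\alpha_i,\alpha_i)>0,\qquad \alpha_i^\vee=c_i\alpha_i,\qquad (\alpha_i^\vee,\alpha_j)=a_{ij}.$$
We write $|v|^2=(v,v)$, which need not be positive, and fix an auxiliary norm $\|\cdot\|$ on $\fa$. The Weyl group $W$ is generated by the reflections $s_iv=v-(\alpha_i,v)\alpha_i^\vee$. A vector $\la$ is \emph{dominant} if $(\alpha_i,\la)\ge0$ for all $i$, and \emph{strictly dominant} if all these inequalities are strict. Fix $\rho\in\fa$ with $(\alpha_i,\rho)=1$ for all $i$. The letters $c,C$ without the index $i$ denote positive constants.

Given a reduced word $(i_1,\ldots,i_n)$, set
$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad d_k=(\beta_k,\rho),\qquad \gamma_k=\sum_{j\le k}d_j\alpha_{i_j}^\vee .$$
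Each $\beta_k$ is a positive root, so $d_k\ge1$. By induction $\gamma_k=\rho-s_{i_k}\cdots s_{i_1}\rho$, and therefore
\be\label{gamma}
d_k=1-(\alpha_{i_k},\gamma_{k-1}),\qquad |\gamma_k|^2=2(\rho,\gamma_k).
\ee

In \emph{finite type} we take the form to be positive definite and $\rho$ to lie in the span of the roots. Then $2\rho$ is the sum of the positive coroots. The roots need not span $\fa$, so $GL(r)$ is included. The dominant element of $W\la$ is denoted by $\la^+$.

Let $\mathfrak g$ be the split real reductive Lie algebra with Cartan subalgebra $\fa$ and Chevalley generators $e_i,f_i$, so that $[p,e_i]=(\alpha_i,p)e_i$ and $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$. Let $\fn_-$ be the subalgebra generated by the $f_i$ and $N_-$ the corresponding unipotent group. Put
$$y_i(u)=\exp(uf_i),\qquad \epsilon_p=p+\sum_ie_i\quad(p\in\fa).$$
We use the following results of Lusztig~\cite[\S\S2, 4]{lu} and of Berenstein and Zelevinsky~\cite[\S\S5, 9]{bz}.

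\begin{prop}\label{tp} Let $A$ be of finite type.
\begin{itemize}
\item[\rm(i)] For a reduced word of $w$, the image $N_w$ of the map
$$\R_{>0}^n\ni u\mapsto y_{i_1}(u_1)\cdots y_{i_n}(u_n)$$
depends only on $w$. The sets $N_w$ are disjoint and their union $N_{\ge0}$ is closed in $N_-$. For $u>0$ we have $N_wy_i(u)\subset N_{w'}$, where $w'$ is the longer of $w$ and $ws_i$. For $w=w_0$ the map is a diffeomorphism onto an open subset $N_{>0}$ of $N_-$, and we call it a chart.
\item[\rm(ii)] For $L\in N_{>0}$, let $\varphi_i(L)$ be the last coordinate of $L$ in a chart whose word ends with $i$. This does not depend on the choice of such a word. In every chart, $1/\varphi_i$ is a Laurent polynomial with non-negative coefficients.
\end{itemize}
\end{prop}

For (ii), $1/\varphi_i$ is the ratio of generalised minors $\Delta_{w_0\omega_i,s_i\omega_i}/\Delta_{w_0\omega_i,\omega_i}$. In any chart the numerator has non-negative coefficients and the denominator is a monomial.

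In \emph{affine type} we take $A$ indecomposable and $\dim\fa=|I|+1$. There is a vector
$$\delta=\sum_ia_i\alpha_i=\sum_ia_i^\vee\alpha_i^\vee,\qquad a_i=c_ia_i^\vee>0,$$
such that $\delta^\perp$ is the span of the roots. On $\delta^\perp$ the form is positive semi-definite with kernel $\R\delta$, so $E=\delta^\perp/\R\delta$ is a Euclidean space. The \emph{level} of $\la$ is $(\delta,\la)$, and $h=\sum_ia_i$ is the level of $\rho$. If $\la$ has positive level, then only finitely many positive real roots have $(\beta,\la)<0$, and $W\la$ contains a unique dominant element $\la^+$. Every proper parabolic subgroup of $W$ is finite. For a reduced word, put
$$\nu_k=\frac{(\rho,\gamma_k)}h=\frac1h\sum_{j\le k}c_{i_j}d_j .$$
If the word represents $w$, then $\nu_n$ is the number $\nu(w)$ of the introduction. The next lemma says that all long reduced words are equidistributed.

\begin{lem}\label{equi}
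In affine type there is a constant $C$ such that, for all reduced words, all $k\ge1$ and all $i$,
$$\nu_k\ge k/C,\qquad \Big|\sum_{j\le k,\ i_j=i}d_j-a_i^\vee\nu_k\Big|\le C\sqrt{\nu_k},\qquad d_k\le C\sqrt{\nu_k}.$$
\end{lem}
\begin{proof}
The first bound holds because $d_j\ge1$. The vector $\gamma_k-\nu_k\delta$ lies in $\delta^\perp\cap\rho^\perp$, where the form is positive definite, and by \eqref{gamma} its squared length is $2h\nu_k$. Taking its coordinates in the basis $(\alpha_i^\vee)$ gives the second bound. The third follows from $d_k=1-(\alpha_{i_k},\gamma_{k-1}-\nu_{k-1}\delta)$.
\end{proof}

\section{Geometric RSK in continuous time}\label{s-rsk}

In this section $A$ is arbitrary. Let $\eta:[0,\infty)\to\fa$ be a $C^1$ path with $\eta(0)=0$, and let $(i_1,\ldots,i_n)$ be a reduced word of $w$. For $t>0$ define
$$x_0=\eta,\qquad x_k=P_{i_k}x_{k-1},\qquad P_w\eta=x_n .$$
The path $P_w\eta$ depends only on $w$, by the braid relations of~\cite{bbo}. We do not need this, since our estimates are uniform over reduced words.

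\begin{lem}\label{start}
The paths $x_k$ are well defined. Put $p_k=\dot x_k$, $p_{k-1/2}=(p_{k-1}+p_k)/2$ and
$$u_k(t)=\frac d{dt}\log\int_0^te^{-(\alpha_{i_k},x_{k-1}(s))}ds>0 .$$
Then $tu_k(t)\to d_k$ as $t\to0$, and
\be\label{chain}
p_0=\dot\eta,\qquad p_k=p_{k-1}+u_k\alpha_{i_k}^\vee,\qquad \dot u_k=-u_k\,(\alpha_{i_k},p_{k-1/2}).
\ee
For $\eta(t)=t\rho$ we have
\be\label{explicit}
x_k(t)=t\rho+\gamma_k\log(1-e^{-t})+\mathrm{const},\qquad u_k=u_k^0:=\frac{d_k}{e^t-1}.
\ee
\end{lem}
\begin{proof}
Suppose that $x_{k-1}(t)-\gamma_{k-1}\log t$ converges as $t\to0$. By \eqref{gamma}, the integrand defining $x_k$ is asymptotic to a multiple of $s^{d_k-1}$. Hence the integral is finite, $tu_k\to d_k$, and $x_k(t)-\gamma_k\log t$ converges. Differentiating $\log u_k$ gives $-(\alpha_{i_k},p_{k-1})-u_k$, which is \eqref{chain}. Formula \eqref{explicit} follows by induction, the integrand now being a multiple of $e^{-s}(1-e^{-s})^{d_k-1}$.
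\end{proof}

The system \eqref{chain} can also be started from any $u(0)\in\R_{>0}^n$. This corresponds to inserting $\eta$ into a non-empty tableau. Given $p_{k-1}$, the equation for $1/u_k$ is linear, and its solution stays positive for all $t\ge0$.

Let $\pi_i\mu=s_i\mu$ if $(\alpha_i,\mu)<0$, and $\pi_i\mu=\mu$ otherwise.

\begin{lem}\label{limit}
If $\dot\eta(t)\to\la$ as $t\to\infty$, then $p_k(t)\to\pi_{i_k}\cdots\pi_{i_1}\la$ for every positive solution of \eqref{chain}.
\end{lem}
\begin{proof}
We have $\dot u_k=-u_k(a(t)+u_k)$ with $a=(\alpha_{i_k},p_{k-1})$. If $a(t)\to a_\infty$, comparison with autonomous logistic equations gives $u_k\to\max(-a_\infty,0)$. Now use induction on $k$.
\end{proof}

Both main theorems depend on the following identities. Put $\Phi(\ell)=e^\ell-1-\ell$.

\begin{prop}\label{ident}
Let $(u_k,p_k)$ be a positive solution of \eqref{chain} and let $0\le m<n$. All sums below are over $m<k\le n$. Then
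\be\label{energy}
\frac d{dt}\sum c_{i_k}u_k=\tfrac12|p_m|^2-\tfrac12|p_n|^2 .
\ee
Let $\tilde u_k$ be any positive $C^1$ functions and $\tilde p_m$ any continuous path in $\fa$. Define
$$\tilde p_k=\tilde p_{k-1}+\tilde u_k\alpha_{i_k}^\vee,\qquad b_k=-\frac d{dt}\log\tilde u_k-(\alpha_{i_k},\tilde p_{k-1/2}),\qquad \ell_k=\log\frac{u_k}{\tilde u_k}.$$
Then
\be\label{entropy}
\sum c_{i_k}\tilde u_k\frac d{dt}\Phi(\ell_k)=\tfrac12|p_m-\tilde p_m|^2-\tfrac12|p_n-\tilde p_n|^2+\sum c_{i_k}(u_k-\tilde u_k)b_k .
\ee
\end{prop}
\begin{proof}
We have $\frac12|p_k|^2-\frac12|p_{k-1}|^2=c_{i_k}u_k(\alpha_{i_k},p_{k-1/2})=-c_{i_k}\dot u_k$, which sums to \eqref{energy}. In the same way, with $\Delta_k=p_k-\tilde p_k$,
$$\tfrac12|\Delta_k|^2-\tfrac12|\Delta_{k-1}|^2=c_{i_k}(u_k-\tilde u_k)(\alpha_{i_k},\Delta_{k-1/2})=c_{i_k}(u_k-\tilde u_k)(b_k-\dot\ell_k).$$
Since $(u_k-\tilde u_k)\dot\ell_k=\tilde u_k\frac d{dt}\Phi(\ell_k)$, this sums to \eqref{entropy}.
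\end{proof}

\section{The Toda lattice}\label{s-toda}

Write $q_i=e^{-(\alpha_i,x)}$ and $V(x)=\sum_ic_iq_i$, so that \eqref{toda} reads $\ddot x=\nabla V(x)$. We will use two elementary facts.
\begin{itemize}
\item[(E1)] If a path $\xi$ in a Euclidean space satisfies $(\xi,\ddot\xi)\ge0$, then $|\xi|$ is convex, and $|\xi|''\ge(\xi,\ddot\xi)/|\xi|$ wherever $\xi\neq0$.
\item[(E2)] No function $\phi$ on $[t_0,\infty)$ satisfies $\dot\phi(t_0)>0$ and $\ddot\phi\ge ce^{c'\phi}$ with $c,c'>0$.
\end{itemize}

\begin{prop}\label{toda-fin}
In finite type, every solution of \eqref{toda} on $[0,\infty)$ has a dominant asymptotic velocity $\dot x(\infty)$. It is determined by $x(0)$ and $\dot x(\infty)$.
\end{prop}
\begin{proof}
Put $\phi=-(\rho,x)$. As $\rho$ is a positive combination of the simple roots, $\ddot\phi=V\ge ce^{c'\phi}$. By (E2), $\dot\phi\le0$ for all $t$, so $\int_0^\infty V\,dt\le-\dot\phi(0)$. Thus the $q_i$ are integrable, which implies that $\dot x$ converges and that its limit is dominant.

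Let $\xi$ be the difference of two solutions with the same $x(0)$ and $\dot x(\infty)$. Since $V$ is convex, $|\xi|$ is convex by (E1). It vanishes at $0$ and is $o(t)$ at infinity, so it is identically zero.
\end{proof}

Now let $A$ be affine. The level $(\delta,\dot x)$ of a solution is constant. If it is positive, we can use the symmetries $x(t)\mapsto x(\sigma t+t_1)-2\rho\log\sigma$ to arrange that
$$(\delta,x(t))=ht-\sum_ia_i\log a_i^\vee .$$
Such a solution will be called \emph{normalised}. It determines a path $\theta$ in $E$ by
\be\label{theta}
q_i(t)=a_i^\vee e^{-t-(\alpha_i,\theta(t))},
\ee
and \eqref{toda} becomes
\be\label{radial}
\ddot\theta=e^{-t}\nabla U(\theta),\qquad U(\theta)=\sum_ia_i\big(e^{-(\alpha_i,\theta)}-1\big).
\ee
Conversely, a solution of \eqref{radial} lifts to a normalised solution of \eqref{toda}, which is unique up to adding $(at+b)\delta$. In the variable $e^{-t/2}$, \eqref{radial} is the radial two-dimensional periodic Toda equation.

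The $\alpha_i$ span $E$ and $\sum a_i\alpha_i=0$ in $E$. Hence $U=\sum a_i\Phi(-(\alpha_i,\theta))$ is strictly convex, and
\be\label{U}
(\theta,\nabla U(\theta))\ge U(\theta)\ge c\,\Phi(c|\theta|)\ge c'|\theta|^2 .
\ee
A solution defined on all of $\R$ is called \emph{entire}. In type $A_r^{(1)}$ the classification of entire solutions is known~\cite{gil,mo}. We give a direct argument, because we need all affine types and the lower bound in (ii).

\begin{prop}\label{toda-aff} Let $A$ be affine.
\begin{itemize}
\item[\rm(i)] Every normalised entire solution has a dominant asymptotic velocity $\dot x(+\infty)$, which determines it up to a constant multiple of $\delta$.
\item[\rm(ii)] Let $\mu$ be strictly dominant of level $h$, and put $\kappa=\min_i(\alpha_i,\mu)$. There is a normalised entire solution $x_\mu$ with asymptotic velocity $\mu$. It satisfies
$$(\alpha_i,\dot x_\mu(t))\ge\kappa\qquad\text{for all $i$ and $t$}.$$
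Moreover $|\theta|$ is non-decreasing, $\int_{-\infty}^0e^{-t}|\theta|^2dt<\infty$, and $|\theta(0)|$ is bounded independently of $\mu$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By (E1) and \eqref{U}, $\phi=|\theta|$ is convex, and $\ddot\phi\ge ce^{c\phi-t}$ wherever $\phi\ge1$. Applying (E2) to $\phi(-t)$ shows that $\phi$ is bounded at $-\infty$. Applying it to $\phi(t)-t/c$ shows that $\phi=O(t)$ at $+\infty$.

The function $\frac12|\dot\theta|^2-e^{-t}U(\theta)$ has derivative $e^{-t}U(\theta)\ge0$. If it tended to $+\infty$, then so would $(\phi^2)''\ge2|\dot\theta|^2$, contradicting $\phi=O(t)$. Hence $V=e^{-t}(U+h)$ is integrable at $+\infty$, and $\dot x$ has a dominant limit.

For two solutions with the same limit, put $\xi=\theta-\tilde\theta$. Then $|\xi|$ is convex, bounded at $-\infty$ and $o(t)$ at $+\infty$, so it is constant. This gives $(\xi,\ddot\xi)=-|\dot\xi|^2\le0$, and strict convexity of $U$ forces $\xi=0$. The two solutions therefore have the same $q_i$ and the same velocity, and they differ by a constant in $\R\delta$.

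(ii) Let $g$ be the class of $\mu-\rho$ in $E$. For $R\ge1$, let $\theta$ minimise the coercive convex functional
$$\int_{-R}^R\Big(\tfrac12|\dot\theta|^2+e^{-t}U(\theta)\Big)dt-(g,\theta(R)).$$
It solves \eqref{radial} with $\dot\theta(-R)=0$ and $\dot\theta(R)=g$. Define $q_i$ by \eqref{theta} and put $v_i=1+(\alpha_i,\dot\theta)$. Then $\dot q_i=-v_iq_i$ and $\dot v_i=-\sum_ja_{ji}q_j$, whence
\be\label{maxp}
\ddot v_i+v_i\dot v_i=\sum_{j\ne i}|a_{ji}|\,q_j\,(v_i-v_j).
\ee
Take $\Lambda>\max_{i,t}|v_i(t)|$ and $\varepsilon>0$. Suppose that the minimum of $v_i(t)-\varepsilon e^{\Lambda t}$ over all $(i,t)$ were attained with $|t|<R$. At that point the left side of \eqref{maxp} would be positive and the right side non-positive. So the minimum is attained at $t=\pm R$. Letting $\varepsilon\to0$ gives $v_i\ge\min(1,\kappa)=\kappa$, where $\kappa\le1$ because $\mu$ has level $h$.

Since $\sum a_iv_i=h$, it follows that $|\dot\theta|\le C$, with $C$ independent of $R$ and $\mu$. By \eqref{U} we have $\frac d{dt}(\theta,\dot\theta)\ge ce^{-t}|\theta|^2$, and $(\theta,\dot\theta)$ vanishes at $-R$. Therefore $|\theta|$ is non-decreasing, and
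$$c\,(|\theta(0)|-C)_+^2\le c\int_{-R}^0e^{-t}|\theta|^2dt\le C|\theta(0)| .$$
This bounds $|\theta(0)|$ and the integral, uniformly in $R$ and $\mu$. Finally, for $0\le t\le R$ we have $q_i(t)\le Ce^{-\kappa t}$, so $|\dot\theta(t)-g|\le C\kappa^{-1}e^{-\kappa t}$. A subsequential limit as $R\to\infty$ is an entire solution of \eqref{radial} which inherits all these bounds. Let $x_\mu$ be a lift of it with asymptotic velocity $\mu$.
\end{proof}

\section{Flows on triangles in finite type}\label{s-fin}

Let $A$ be of finite type and fix a reduced word $(i_1,\ldots,i_n)$ of $w_0$. By a \emph{triangle} we mean an element $X=(x,L)$ of $\T=\fa\times N_{>0}$, and we write $L=y_{i_1}(u_1)\cdots y_{i_n}(u_n)$. The \emph{flow with input $\eta$} is given by \eqref{chain} together with $\dot x=p_n$.

A calculation in $\mathfrak{sl}_2$ shows that, for $y=y_i(u)$,
$$y^{-1}\epsilon_py-y^{-1}\dot y=\epsilon_{p+u\alpha_i^\vee}-\big(\dot u+u(\alpha_i,p)+u^2\big)f_i .$$
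By induction, the flow satisfies
\be\label{gauge}
L^{-1}\epsilon_{\dot\eta}L=\epsilon_{\dot x}+L^{-1}\dot L .
\ee
This equation determines $\dot x$ and $\dot L$, so the flow does not depend on the reduced word. Define
$$\F(X)=\sum_{k}c_{i_k}u_k+\sum_{i}\frac{c_iq_i}{\varphi_i(L)},\qquad \wt(X)=w_0x-\sum_k\beta_k^\vee\log u_k,$$
and put $\F_\la=\F-(\la,\wt)$. These are the potential and the weight of the geometric crystal of Berenstein and Kazhdan; see~\cite{lam,ch}. For $GL(r)$ and the word $1,\,21,\,321,\ldots$, a triangle $(x^m_i)$ in the sense of~\cite{oc13} corresponds to $x=x^r$ and the coordinates $e^{x^{m+1}_{i+1}-x^m_i}$. Our flow and $\F_\la$ are then the ones considered there.

The next fact is known (see~\cite{r06,lr,ch}), and we include a short proof.

\begin{prop}\label{crit}
For all $x,\la\in\fa$, the function $L\mapsto\F_\la(x,L)$ has a unique critical point. It is the global minimum, and it depends smoothly on $x$.
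\end{prop}
\begin{proof}
Use the variables $z_k=\log u_k$. By Proposition~\ref{tp}(ii), $\F(x,\cdot)$ is a positive combination of exponentials of linear forms in $z$. Its Hessian is positive definite because of the terms $c_{i_k}e^{z_k}$.

We claim that it is proper. Along a sequence on which it is bounded, the $u_k$ are bounded above and $\varphi_i(L)\ge b>0$ for all $i$. Let $L_\infty\in N_{\ge0}$ be a subsequential limit of $L$. Since $Ly_i(-b)\in N_{\ge0}$ and this set is closed, $L_\infty\in N_{\ge0}\,y_i(b)$ for every $i$. So $L_\infty\in N_w$ with $l(ws_i)<l(w)$ for every $i$. This means that $w=w_0$, and therefore $z$ converges along the subsequence. The claim is proved.

It follows that on each ray from the origin at least one of the linear forms is positive. Hence $\F(x,\cdot)$ grows exponentially in $\|z\|$. As $\wt$ is affine in $z$, the function $\F_\la(x,\cdot)$ is coercive with positive definite Hessian, and the proposition follows.
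\end{proof}

Denote the critical triangle by $X_\la^*(x)$, and put
$$\T_\la=\{X^*_\la(x):x\in\fa\},\qquad S_\la(x)=\F_\la(X_\la^*(x)),\qquad D_\la(X)=\F_\la(X)-S_\la(x).$$
Thus $D_\la\ge0$, with equality precisely on $\T_\la$.

\begin{prop}\label{action}
The function $S_\la$ solves the Hamilton--Jacobi equation
\be\label{hj}
\tfrac12|\nabla S_\la|^2=V+\tfrac12|\la|^2 .
\ee
For every $C^1$ input and every initial triangle, $\frac d{dt}\wt(X)=\dot\eta$ and
\be\label{lyap}
\tfrac12|\dot\eta-\la|^2=\tfrac12|\dot x+\nabla S_\la(x)|^2+\frac d{dt}D_\la(X).
\ee
\end{prop}
\begin{proof}
From \eqref{chain} we get $p_{k-1}=s_{i_k}p_k-\alpha_{i_k}^\vee\frac d{dt}\log u_k$. Iterating this gives $\frac d{dt}\wt=\dot\eta$. In a chart whose word ends with $i$,
$$\frac d{dt}\log\frac{q_i}{u_n}=-(\alpha_i,p_n-p_{n-1/2})=-u_n,\qquad\text{so}\qquad \frac d{dt}\frac{q_i}{\varphi_i(L)}=-q_i .$$
Combining this with \eqref{energy}, we obtain
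\be\label{Fdot}
\frac d{dt}\F_\la(X)=\tfrac12|\dot\eta-\la|^2-\tfrac12|\dot x|^2-V(x)-\tfrac12|\la|^2 .
\ee
Evaluate \eqref{Fdot} at $t=0$, with $X(0)\in\T_\la$ and $\dot\eta(0)$ arbitrary. The left side equals $(\nabla S_\la(x),\dot x)$. On the right, $\dot\eta-\la=\dot x-p$, where $p=\la+\sum u_k\alpha^\vee_{i_k}$. Both sides are therefore affine functions of $\dot x$, which is arbitrary. Comparing coefficients gives $\nabla S_\la(x)=-p$ and \eqref{hj}. For a general triangle, substituting \eqref{hj} into \eqref{Fdot} gives \eqref{lyap}.
\end{proof}

\begin{lem}\label{ad}
If a path $Z$ in $\fn_-$ satisfies $\dot Z=[\epsilon_{p(t)},Z]$ on an interval, for some path $p$ in $\fa$, then $Z=0$.
\end{lem}
\begin{proof}
Grade $\mathfrak g$ by the eigenvalues of $\operatorname{ad}\rho$. The element $\epsilon_0$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element $2\rho$, so $\operatorname{ad}\epsilon_0$ is injective in negative degrees. Suppose that $Z$ vanishes identically in degrees $\ge-j$, as it does for $j=0$. The part of the equation in degree $-j$ then reads $[\epsilon_0,Z_{-j-1}]=0$, so $Z_{-j-1}=0$.
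\end{proof}

Put $Q(x)=-\sum_iq_if_i$. A direct calculation shows that \eqref{toda} is equivalent to the Lax equation of Kostant~\cite{ko},
\be\label{lax}
\frac d{dt}\big(\epsilon_{\dot x}+Q(x)\big)=[\epsilon_{\dot x},Q(x)] .
\ee

\begin{thm}\label{finite}
Let $A$ be of finite type and $\la\in\fa$. Let $X(t)=(x(t),L(t))$ be the flow with input $t\la$ from any $X(0)\in\T$, and put $M=L^{-1}\epsilon_\la L$.
\begin{itemize}
\item[\rm(i)] The following are equivalent:
\begin{itemize}
\item[\rm(a)] $X(0)\in\T_\la$;
\item[\rm(b)] $x$ solves \eqref{toda} on $[0,\infty)$;
\item[\rm(c)] $M(0)=\epsilon_p+Q(x(0))$ for some $p\in\fa$.
\end{itemize}
\item[\rm(ii)] If these hold, then $\dot x(\infty)=\la^+$ and, for all $t\ge0$, $X(t)\in\T_\la$ and
$$M=\epsilon_{\dot x}+Q(x),\quad \dot L=LQ(x),\quad \dot x=-\nabla S_\la(x),\quad \F(X)=2(\rho,\dot x).$$
\item[\rm(iii)] Every solution of \eqref{toda} on $[0,\infty)$ arises in this way. The solution determines $\la$ up to the action of $W$, and for each such $\la$ it determines $X(0)$.
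\item[\rm(iv)] For $\eta(t)=t\la$, the path $P_{w_0}\eta$ solves \eqref{toda} on $(0,\infty)$. The corresponding triangle lies in $\T_\la$ and satisfies {\rm(ii)} for all $t>0$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{limit}, for any $X(0)$ the limit $\dot x(\infty)$ exists, lies in $W\la$, and satisfies $(\alpha_{i_n},\dot x(\infty))\ge0$. Any letter can be taken as $i_n$, so $\dot x(\infty)=\la^+$.

(a)$\Rightarrow$(b). With $\dot\eta=\la$, \eqref{lyap} shows that $D_\la(X)$ is non-increasing. It is non-negative and starts at zero, so it vanishes identically. Hence $X(t)\in\T_\la$ and, by \eqref{lyap} again, $\dot x=-\nabla S_\la(x)$. Differentiating and using \eqref{hj} gives $\ddot x=\nabla(\frac12|\nabla S_\la|^2)=\nabla V$.

(b)$\Rightarrow$(c). By \eqref{gauge}, $M=\epsilon_{\dot x}+L^{-1}\dot L$, so $\dot M=[M,L^{-1}\dot L]=[\epsilon_{\dot x},M]$. By \eqref{lax}, $\epsilon_{\dot x}+Q(x)$ satisfies the same equation. The difference lies in $\fn_-$, so it vanishes by Lemma~\ref{ad}. Thus $M=\epsilon_{\dot x}+Q(x)$ and $\dot L=LQ(x)$ for all $t$.

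(c)$\Rightarrow$(b). Let $\tilde x$ be the local solution of \eqref{toda} with position $x(0)$ and velocity $p$ at time zero. Let $\tilde L$ solve $\tilde L^{-1}\frac d{dt}\tilde L=Q(\tilde x)$ with $\tilde L(0)=L(0)$. The paths $\tilde L^{-1}\epsilon_\la\tilde L$ and $\epsilon_{\dot{\tilde x}}+Q(\tilde x)$ both solve $\dot Y=[Y,Q(\tilde x)]$ and agree at time zero, so they are equal. Hence $(\tilde x,\tilde L)$ solves \eqref{gauge}, and $x=\tilde x$ for small $t$. Since $x$ is real analytic, it solves \eqref{toda} for all $t\ge0$.

(b)$\Rightarrow$(a). Let $(x^*,L^*)$ be the flow started from $X^*_\la(x(0))$. The paths $x$ and $x^*$ solve \eqref{toda} with the same initial position and the same asymptotic velocity, so they are equal by Proposition~\ref{toda-fin}. By the proof of (b)$\Rightarrow$(c), they have the same $M(0)$. Therefore $Z=\log(L^*(0)L(0)^{-1})\in\fn_-$ commutes with $\epsilon_\la$. Lemma~\ref{ad} gives $Z=0$.

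Of (ii), only the formula for $\F$ remains. The substitution $(x,u)\mapsto(x+2s\rho,e^{-s}u)$ acts on $L$ by conjugation with $\exp(s\rho)$, so it multiplies each $\varphi_i$ by $e^{-s}$. It therefore multiplies $\F$ by $e^{-s}$. It fixes $\wt$, because $w_0\rho=-\rho$ and $\sum\beta_k^\vee=2\rho$. Differentiating $\F_\la$ in $s$ at a critical triangle gives $-\F=(\nabla S_\la,2\rho)=-2(\rho,\dot x)$.

For (iii), let $x$ be a solution on $[0,\infty)$ and take any $\la$ with $\la^+=\dot x(\infty)$. By Proposition~\ref{toda-fin}, $x$ is the output of the flow from $X^*_\la(x(0))$. The uniqueness statements follow from (i) and (ii).

For (iv), put $x=P_{w_0}\eta$ and let $\bar w_0$ be the standard representative of $w_0$. By~\cite[Theorem 3.5]{bbo}, for $t>0$ there is a Gauss decomposition $\exp(t\epsilon_\la)\bar w_0=\hat LR$, where $\hat L\in N_-$ and $R$ lies in the upper Borel subgroup and has diagonal part $\exp x(t)$. Since $\exp(t\epsilon_\la)$ commutes with $\epsilon_\la$,
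$$\hat M:=\hat L^{-1}\epsilon_\la\hat L=R\,(\bar w_0^{-1}\epsilon_\la\bar w_0)R^{-1}=R\Big(w_0\la-\sum_if_i\Big)R^{-1}.$$
The last expression shows that the $\fn_-$-part of $\hat M$ is $Q(x)$, and the first that its part of positive degree is $\epsilon_0$. Differentiating the Gauss decomposition gives $\hat M=\hat L^{-1}\frac d{dt}\hat L+\dot RR^{-1}$. Hence $\hat M=\epsilon_{\dot x}+Q(x)$ and $\hat L^{-1}\frac d{dt}\hat L=Q(x)$, and \eqref{lax} follows. Now apply (b)$\Rightarrow$(a) from any positive time.
\end{proof}

\begin{rem}
For $GL(r)$, the implication (a)$\Rightarrow$(b) and parts (ii) and (iv) are the Toda statements of~\cite[Theorems 8.4 and 8.5]{oc13}. The description of $\la$ given there is the identity $\frac d{dt}\wt=\la$.
\end{rem}

\begin{ex}
For $GL(2)$, write $x=(y,-y)$ and $\la=(a,-a)$. The equation is $\ddot y=-e^{-2y}$, and the gradient flow is $\dot y=\sqrt{a^2+e^{-2y}}$. Part (iii) says that a solution survives for all positive time if and only if $\dot y(0)\ge e^{-y(0)}$.
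\end{ex}

\section{A scaling limit in affine type}\label{s-aff}

We now come to the affine analogue of Theorem~\ref{finite}(iv). The input only needs to be asymptotically linear.

\begin{thm}\label{affine}
Let $A$ be of affine type. Let $\eta$ be a $C^1$ path such that $\eta(0)=0$, $(\delta,\eta(t))=ht$, and $\dot\eta(t)\to\la$ as $t\to\infty$. Then there is a normalised entire solution $x$ of \eqref{toda} with asymptotic velocity $\la^+$ and, for every $t_*\in\R$,
$$\sup_{t\ge t_*}\Big\|\frac d{dt}P_w\eta\big(t+\log\nu(w)\big)-\dot x(t)\Big\|\longrightarrow0\qquad\text{as } l(w)\to\infty .$$
\end{thm}

Up to an additive constant, $P_w$ commutes with linear changes of time. The theorem therefore applies, after rescaling time, to $\eta(t)=t\la$ for every $\la$ of positive level. By Proposition~\ref{toda-aff}(i), every normalised entire solution occurs as a limit.

The idea of the proof is that, for large $k$, the velocity $p_k(t)$ should be close to $\dot x(t-\log\nu_k)$. We compare with this profile by means of \eqref{entropy}. All the velocities involved have level $h$, so their differences lie in $\delta^\perp$ and the term $|p_n-\tilde p_n|^2$ is non-negative. This is where affine type is essential.

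From now on, $u_k$ and $p_k$ are as in Lemma~\ref{start}. Constants may depend on $A$ and $\eta$, and all estimates and limits are uniform over reduced words. We use three inequalities for $\ell\in\R$ and $|g|\le G$:
\begin{gather}
e^\ell\le2\Phi(\ell)+2,\label{phi1}\\
|e^\ell-1|\le C\Big(\sqrt{e^\ell\Phi(\ell)}+\Phi(\ell)\Big),\label{phi2}\\
e^g\Phi(\ell-g)\le C_G\big(\Phi(\ell)+g^2\big).\label{phi3}
\end{gather}
The first is elementary calculus. The other two hold because $\Phi(\ell)$ is comparable to $\ell^2$ on compact sets, to $e^\ell$ near $+\infty$, and to $|\ell|$ near $-\infty$.

\begin{lem}\label{apriori}
For all $n$ and all $t>0$,
$$\sum_{k\le n}c_{i_k}u_k^0\,\Phi\Big(\log\frac{u_k}{u_k^0}\Big)\le C,\qquad \sum_{k\le n}c_{i_k}u_k\le C\Big(1+\frac{\nu_n}{e^t-1}\Big).$$
\end{lem}
\begin{proof}
Apply \eqref{entropy} with $m=0$, $\tilde p_0=\rho$ and $\tilde u_k=u^0_k$. Then $b_k=0$ by Lemma~\ref{start}. The function $G=\sum c_{i_k}d_k\Phi(\ell_k)$ therefore satisfies
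$$\frac{\dot G}{e^t-1}\le\tfrac12|\dot\eta-\rho|^2\le C .$$
By Lemma~\ref{start}, $G(t)\to0$ as $t\to0$. Hence $G(t)\le C\int_0^t(e^s-1)ds\le C(e^t-1)$, which is the first bound. The second follows from the first and \eqref{phi1}.
\end{proof}

\begin{lem}\label{tail}
For every $J\ge1$,
$$\limsup_{m\to\infty}\ \sup_{t\ge J+\log\nu_m}\|p_m(t)-\la^+\|\le C/J .$$
\end{lem}
\begin{proof}
Each time $\pi_i$ moves a point of $W\la$, it lowers by one the finite number of positive real roots which are negative at that point. Since proper parabolic subgroups are finite, every sufficiently long block of a reduced word contains every letter. So there is $k_0$ such that $\pi_{i_{k_0}}\cdots\pi_{i_1}\la=\la^+$ for all reduced words of length $k_0$. There are finitely many such words, and Lemma~\ref{limit} gives $p_{k_0}(t)\to\la^+$ for each of them.

For $m>k_0$, put $v=p_m-p_{k_0}$ and $\sigma=(\rho,v)=\sum_{k_0<k\le m}c_{i_k}u_k$. The vector $v$ lies in the cone spanned by the simple roots, so $\|v\|\le C\sigma$. For $m$ large and $t\ge\log\nu_m$, Lemma~\ref{apriori} gives $\sigma\le C$.

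On this cone both $(\la^+,v)$ and $|v|^2$ are non-negative. They do not vanish together unless $v=0$, because $|v|^2=0$ forces $v\in\R\delta$, and $(\la^+,\delta)=h$. By compactness and homogeneity,
$$(\la^+,v)+\tfrac12|v|^2\ge c\min(\sigma,\sigma^2).$$
Now \eqref{energy} gives, for $t\ge\log\nu_m$,
$$\dot\sigma=-(p_{k_0},v)-\tfrac12|v|^2\le-c\sigma^2+\varepsilon_m,$$
where $\varepsilon_m\to0$ as $m\to\infty$. Comparison with a supersolution yields
$$\sigma(t)\le\frac1{c(t-\log\nu_m)}+\sqrt{\varepsilon_m/c},$$
and the lemma follows.
\end{proof}

\begin{prop}\label{key}
Let $\mu$ be strictly dominant of level $h$. Put $\kappa=\min_i(\alpha_i,\mu)$ and $B=|\la^+-\mu|^2/\kappa$. For every $R>0$,
$$\limsup_{n\to\infty}\ \sup_{|t|\le R}\|p_n(t+\log\nu_n)-\dot x_\mu(t)\|\le C_R\big(\|\la^+-\mu\|+\sqrt B+B\big),$$
where $C_R$ does not depend on $\mu$.
\end{prop}
\begin{proof}
Let $q_i$ and $\theta$ be associated with $x_\mu$ as in \eqref{theta}. Fix $J\ge1$ and $K>R$. Put $T=\log\nu_n$ and $t_0=T-K$, and let $m$ be the largest index with $\log\nu_m\le t_0-J$. We work with
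$$m<k\le n,\qquad t_0\le t\le T+R .$$
The symbol $o(1)$ refers to $n\to\infty$ with $\mu,R,J,K$ fixed, and is uniform in $k$, $t$ and the word. By Lemma~\ref{equi}, $m\to\infty$ and $\log\nu_m=t_0-J+o(1)$. In particular, $t-\log\nu_k$ stays in a fixed compact interval.

\emph{Step 1: an approximate solution.} Define
$$\tilde p_m(t)=\dot x_\mu(t-\log\nu_m),\qquad \tilde u_k(t)=\frac{d_k}{a^\vee_{i_k}\nu_k}\,q_{i_k}(t-\log\nu_k),$$
and let $\tilde p_k$, $b_k$, $\ell_k$ be as in Proposition~\ref{ident}. By Lemma~\ref{equi}, $\tilde u_k=o(1)$. The same lemma and summation by parts give
$$\sum_{m<j\le k,\ i_j=i}\tilde u_j(t)=\int_{\nu_m}^{\nu_k}q_i(t-\log\nu)\frac{d\nu}\nu+o(1)=\int_{t-\log\nu_k}^{t-\log\nu_m}q_i(s)\,ds+o(1).$$
Since $x_\mu$ solves \eqref{toda}, it follows that
\be\label{profile}
\tilde p_k(t)=\dot x_\mu(t-\log\nu_k)+o(1).
\ee
On the other hand, $\frac d{dt}\log\tilde u_k=-(\alpha_{i_k},\dot x_\mu(t-\log\nu_k))$ exactly. Together with \eqref{profile} and Proposition~\ref{toda-aff}(ii), this gives
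\be\label{approx}
b_k=o(1),\qquad \frac d{dt}\tilde u_k\le-\kappa\tilde u_k .
\ee

\emph{Step 2: the initial entropy.} Put
$$H(t)=\sum_{m<k\le n}c_{i_k}\tilde u_k\Phi(\ell_k).$$
By \eqref{theta}, at time $t_0$ we have $\tilde u_k=u_k^0e^{g_k}$, where
$$g_k=\log(1-e^{-t_0})-(\alpha_{i_k},\theta(t_0-\log\nu_k)).$$
Here $t_0-\log\nu_k\in[-K,J]$. Since $|\theta|$ is non-decreasing, for large $n$ the $g_k$ are bounded independently of $K$. As $c_{i_k}d_k=h(\nu_k-\nu_{k-1})$, a Riemann sum gives
$$\sum_{m<k\le n}c_{i_k}u_k^0(t_0)\,g_k^2\le C\int_{-K}^Je^{-s}|\theta(s)|^2ds+o(1).$$
By Proposition~\ref{toda-aff}(ii), the integral is bounded independently of $K$. Now \eqref{phi3} and Lemma~\ref{apriori} yield
\be\label{H0}
H(t_0)\le C_{J,\mu}+o(1),
\ee
where $C_{J,\mu}$ does not depend on $K$.

\emph{Step 3: contraction.} Throughout the time interval we have $t\ge J+\log\nu_m$. By Lemma~\ref{tail} and the convergence $\dot x_\mu(s)\to\mu$,
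\be\label{input}
\|p_m-\tilde p_m-(\la^+-\mu)\|\le\varepsilon_J+o(1),
\ee
where $\varepsilon_J$ does not depend on $K$ and tends to zero as $J\to\infty$. The sums $\sum u_k$ and $\sum\tilde u_k$ remain bounded as $n\to\infty$, by Lemma~\ref{apriori} and Step~1. So the last term of \eqref{entropy} is $o(1)$. Dropping the term $-\frac12|p_n-\tilde p_n|^2\le0$ and using \eqref{approx}, we obtain
$$\dot H\le-\kappa H+\tfrac12\big(|\la^+-\mu|+C\varepsilon_J\big)^2+o(1).$$
With \eqref{H0}, this shows that for $|t-T|\le R$
\be\label{H1}
H(t)\le C_{J,\mu}e^{-\kappa(K-R)}+\frac{(|\la^+-\mu|+C\varepsilon_J)^2}{2\kappa}+o(1).
\ee

\emph{Step 4: conclusion.} For $|t-T|\le R$ and $n$ large, Lemma~\ref{apriori} gives $\sum c_{i_k}u_k\le C_R$. By \eqref{phi2} and the Cauchy--Schwarz inequality,
$$\sum_{m<k\le n}|u_k-\tilde u_k|\le C_R\big(\sqrt H+H\big).$$
Hence, by \eqref{profile} and \eqref{input},
$$\|p_n(t)-\dot x_\mu(t-T)\|\le\|\la^+-\mu\|+\varepsilon_J+C_R\big(\sqrt{H(t)}+H(t)\big)+o(1).$$
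Insert \eqref{H1}, and let first $n\to\infty$, then $K\to\infty$, and finally $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
For $0<\varepsilon<1$, apply Proposition~\ref{key} with $\mu=(1-\varepsilon)\la^++\varepsilon\rho$. Then $\kappa\ge\varepsilon$ and $\|\la^+-\mu\|\le C\varepsilon$, so $B\le C\varepsilon$. The bound in the proposition is therefore at most $C_R\sqrt\varepsilon$. Since there are reduced words of every length, it follows that $\dot x_\mu$ is Cauchy on compact intervals as $\varepsilon\to0$. It also follows that $p_n(\,\cdot+\log\nu_n)$ converges locally uniformly to the same limit as $n\to\infty$.

By Proposition~\ref{toda-aff}(ii), the points $x_\mu(0)$ are bounded modulo $\R\delta$. After adding constant multiples of $\delta$ and passing to a subsequence, $x_\mu$ therefore converges in $C^1$ on compact intervals to a normalised entire solution $x$. The limit found above is $\dot x$. Finally, Lemma~\ref{tail} with $m=n$ shows that $\|\dot x(t)-\la^+\|\le C/t$ for $t\ge1$, and that the convergence is uniform on each half-line $[t_*,\infty)$.
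\end{proof}

\begin{ex}
In type $A_1^{(1)}$ the reduced words are alternating, $d_k=2k-1$ and $\nu_n=n^2/2$. Put $\psi_k(t)=(\alpha_1,x_k(t))-t$. For a linear input, the recursion becomes
$$\psi_0(t)=gt,\qquad \psi_k(t)=\psi_{k-1}(t)\pm2\log\int_0^te^{-s\mp\psi_{k-1}(s)}ds,$$
with the signs alternating in $k$. For $|g|\le1$, Theorem~\ref{affine} says that
$$\dot\psi_n\big(t+\log(n^2/2)\big)\to\dot\psi(t),$$
where $\psi$ is the unique entire solution of $\ddot\psi=4e^{-t}\sinh\psi$ with $\dot\psi(+\infty)=g$. For other real $g$ the same holds after $g$ has been folded into $[-1,1]$ by reflections in $\pm1$. In the variable $r=4e^{-t/2}$,
$$\psi_{rr}+\frac1r\psi_r=\sinh\psi,\qquad \lim_{r\to0}\frac{\psi}{\log r}=-2g .$$
These are the Painlev\'e III transcendents of McCoy, Tracy and Wu~\cite{mtw} which are regular on $0<r<\infty$. The values $g=\pm1$, on the walls of the alcove, give the solutions which occur in the scaling limit of the Ising model.
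\end{ex}

It remains to show that the hypotheses on the level and on the type cannot be dropped.

\begin{prop}\label{sharp} Let $A$ be indecomposable and let $(w_j)$ be any sequence in $W$.
\begin{itemize}
\item[\rm(i)] Let $A$ be affine and $\eta(t)=t\la$. Suppose that for some times $T_j>0$ the velocities $\frac d{dt}P_{w_j}\eta(t+T_j)$ converge pointwise on $[0,\infty)$ to the velocity of a solution of \eqref{toda}. Then $\la$ has positive level.
\item[\rm(ii)] Let $\eta(t)=t\rho$. Suppose that for some $\sigma_j,T_j\in\R$ and $\xi_j\in\fa$ the paths $P_{w_j}\eta(\sigma_jt+T_j)+\xi_j$ converge pointwise, on an open interval, to a solution of \eqref{toda}. Then $A$ is of finite or affine type.
\end{itemize}
\end{prop}
\begin{proof}
Let $x$ be the limiting solution, and let $\mathcal C$ be the closed cone spanned by the simple roots.

(i) By \eqref{chain}, the vector
$$\dot x(t)-\la=\dot x(0)-\la-\sum_i\alpha_i^\vee\int_0^tq_i(s)\,ds$$
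lies in $\mathcal C$ for all $t\ge0$. So the $q_i$ are integrable, and $(\delta,\dot x)=(\delta,\la)$. Thus $\prod_iq_i^{a_i}=Ce^{-(\delta,\la)t}$, and the inequality of arithmetic and geometric means gives $\sum_ia_iq_i\ge ce^{-(\delta,\la)t/h}$. Integrability forces $(\delta,\la)>0$.

(ii) Since $\ddot x\ne0$, we may assume that $w_j\ne1$. By \eqref{explicit}, the second differences of the $j$th path are multiples of $\gamma^{(j)}=\rho-w_j^{-1}\rho\in\mathcal C$. Along a subsequence, $\gamma^{(j)}/(\rho,\gamma^{(j)})$ converges to some $\gamma\in\mathcal C$ with $(\rho,\gamma)=1$. By \eqref{gamma}, $|\gamma|^2\ge0$.

In the limit $\ddot x(t)\in\R\gamma$, so $\sum_iq_i\alpha_i^\vee=V\gamma$. Hence the ratios of the $q_i$ are constant in time. Differentiating their logarithms twice shows that $(\alpha_i,\gamma)$ does not depend on $i$. Call this number $b$. Then $b=b(\rho,\gamma)=|\gamma|^2\ge0$. Writing $\gamma=\sum g_i\alpha_i$, we have found a non-zero vector $g\ge0$ with $Ag\ge0$. By~\cite[Theorem 4.3]{kac}, this is impossible in indefinite type.
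\end{proof}

\end{document}
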